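\documentclass[11pt]{article}
\usepackage{amsmath}\usepackage{amssymb}

\newenvironment{summary}{\centerline{\sc Abstract}\vspace{2mm}\narrower\narrower\sf}{\par}
\numberwithin{equation}{section}
\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lem}[theor]{Lemma}
\newtheorem{rem}[theor]{Remark}
\newtheorem{defin}[theor]{Definition}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\C{{\mathbb C}}
\def\tr{{\rm Tr}\,}
\def\pf{\noindent{\bf Proof.}~ }
\def\fin{\hfill$\blacksquare$\medskip}

\begin{document}

\begin{center}
{\Large\textbf{Square Root Law for Translation Invariant\\[4pt] Matrix Product States}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 1cm
\begin{summary}\noindent
We prove that the least bond dimension of a translation invariant matrix product representation of the $W$ state on $N$ sites is asymptotically $\sqrt N$, and that a constant multiple of $\sqrt N$ suffices for all translation invariant states of bounded Schmidt rank.
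\end{summary}

\bigskip
\tableofcontents
\bigskip\bigskip

\section{Introduction}

Let $\Sigma$ be a finite alphabet. A translation invariant state of a ring of $N$ sites is a function on the words of length $N$ in $\Sigma$ which is constant on cyclic rotations. Any such function is obtained by substituting $D\times D$ matrices for the letters and taking the trace. The least possible $D$ is the translation invariant bond dimension of the state. For an open chain of matrices which may depend on the site, the corresponding size is the Schmidt rank $\chi$. P\'erez-Garc\'ia, Verstraete, Wolf and Cirac \cite{PVWC} proved that $D\leq N\chi$ and raised the problem of how much of the factor $N$ is really needed; see also the problem list \cite{CGP}.

The standard test case is the $W$ state, for which $\chi=2$. To our knowledge, the best upper bound for it so far was $\lfloor N/2\rfloor+1$, due to Klimov, Sengupta and Biamonte \cite{KSB}. The lower bound in \cite{PVWC} has order $N^{1/3}$. It rests on a quantum analogue of Wielandt's inequality, which was subsequently studied in \cite{SPWC,MS,Sh}. Here we determine the order of growth in $N$. We show that
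$$
\sqrt N\,\leq\, D\,\leq\, \sqrt N+N^{1/4+o(1)}
$$
for the $W$ state, and that $D\leq(\chi^2+o(1))\sqrt N$ for all translation invariant states of a fixed Schmidt rank $\chi$.

\smallskip
The plan of the proof resembles the derivation of the symplectic Cayley--Hamilton theorem by Ogievetsky and Pyatov \cite{OP}. They organize matrices into two series of `descendants', linked by a recursion and cut at a finite height, and reduce all the cutting conditions to one. The resulting `parent' identity involves a substitute for the inverse of a possibly non-invertible matrix. Multiplication by a power of this matrix turns it into a polynomial identity. A similar scheme appears here twice, once for each bound. No theorem of \cite{OP} is needed.

\smallskip
Section \ref{sec2} fixes the notation and describes the graphs on which our representations are built. They are variants of Wielandt's graph with two cycles \cite{Wi}.

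\vskip .1cm
In Section \ref{sec3} we attach a graded algebra to a state. A cutting condition for two reciprocal series of its subspaces shows that, away from the ends, the state is given by a periodic chain of matrices. The period can be prescribed.

\vskip .1cm
Section \ref{sec4} contains the main theorems. We first derive a trace identity of the Cayley--Hamilton kind, which replaces a high power of one letter by the other words of the same length. It gives the lower bound. We then close a periodic chain into a ring and obtain the upper bounds. The section ends with examples, including an infinite series of exact values. An elementary arithmetic lemma is proved in the Appendix.

\vskip .1cm
We do not determine the best dependence on $\chi$, nor the exact bond dimension of the $W$ state for every $N$.

\section{Cyclic states and their matrix representations}\label{sec2}

This section collects the definitions and one remark on closed walks. All spaces are complex. Operators act on row vectors, so their products are read from left to right.

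\subsection{Cyclic states}

Let $V$ be the space with basis $\Sigma$, and let $R=\bigoplus_{j\geq0}R_j$ be its tensor algebra. The words of length $j$ form a basis of $R_j$. The length of a word $w$ is denoted by $|w|$.

A {\em cyclic state} on $N$ sites is a nonzero linear function $F$ on $R_N$ such that
\be\label{cyc}
F(uv)=F(vu)\qquad \forall\; u\in R_j,\ v\in R_{N-j},\ 0\leq j\leq N .
\ee
Let $h_j$ be the rank of the bilinear form $F(uv)$ on $R_j\times R_{N-j}$. The number $\chi:=\max_j h_j$ is the {\em Schmidt rank} of $F$.

\begin{defin}
The bond dimension $D(F)$ is the least $D$ for which there is a homomorphism of unital algebras $\rho:R\to{\rm Mat}_D(\C)$ with $F(w)=\tr\rho(w)$ for all $w\in R_N$.
\end{defin}

Multiplying the matrices $\rho(s)$, $s\in\Sigma$, by a common scalar, we see that $D(F)$ does not change when $F$ is rescaled.

Let $\Sigma=\{a,b\}$ and $N\geq2$. The {\em $W$ state} $W_N$ equals $1$ on the words with exactly one letter $b$ and $0$ on all other words. Its Schmidt rank is $2$.

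\subsection{Open chains and graphs}

An {\em open chain} for $F$ consists of spaces $U_0,\dots,U_N$, with $U_0=U_N=\C$, and of linear maps $A_j(s):U_{j-1}\to U_j$, $s\in\Sigma$, such that
\be\label{chain}
F(s_1s_2\dots s_N)=A_1(s_1)A_2(s_2)\dots A_N(s_N).
\ee
Its {\em width} is $\max_j\dim U_j$. Let $1\leq\alpha$ and $\alpha+p\leq\omega\leq N-1$. We call the chain {\em $p$-periodic on $[\alpha,\omega]$} if
\be\label{per}
U_{j+p}=U_j\quad(\alpha\leq j\leq\omega-p),\qquad
A_{j+p}=A_j\quad(\alpha<j\leq\omega-p).
\ee

More generally, take a finite directed graph with a space at each vertex. Suppose that each edge carries linear maps, one for every letter, from the space at its source to the space at its target. Summing over the edges gives operators $\rho(s)$ on the direct sum of all the spaces. Then $\tr\rho(s_1\dots s_N)$ is the sum, over the closed walks of length $N$ with a specified initial vertex, of the traces of the products along the walks.

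For example, identify the two ends of an open chain. The closed walks of length $N$ are the $N$ rotations of one walk, so $\tr\rho(w)=NF(w)$ by (\ref{cyc}). This is the construction of \cite{PVWC}.

\subsection{Admissible pairs}

\begin{defin}
A pair of positive integers $(p,r)$ is admissible for $N$ if
\be\label{adm}
p\geq2,\qquad \gcd(p,N)=1,\qquad r\equiv N\ ({\rm mod}\ p),\qquad r\leq N<(p+1)\,r .
\ee
\end{defin}

Consider a directed graph with one marked edge. A {\em round} is a closed walk which starts with the marked edge and does not use it again.

\begin{lem}\label{walk}
Let $(p,r)$ be admissible for $N$. Assume that every closed walk avoiding the marked edge has length divisible by $p$, and that the length of every round is at least $r$ and is congruent to $N$ modulo $p$. Then every closed walk of length $N$ uses the marked edge exactly once.
\end{lem}

\pf Suppose that the edge is used $k$ times. Since $p$ does not divide $N$, we have $k\geq1$. After a rotation the walk splits into $k$ rounds. Hence $kN\equiv N$ modulo $p$, and so $k\equiv1$. We also have $kr\leq N<(p+1)r$. Thus $k=1$.\fin

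The following statement is proved in the Appendix.

\begin{lem}\label{arith}
Let $\varepsilon>0$. Every sufficiently large $N$ has an admissible pair with $p\geq\sqrt N$ and $\max(p,r)\leq\sqrt N+N^{1/4+\varepsilon}$.
\end{lem}

\section{Algebra of a cyclic state}\label{sec3}

Throughout this section $F$ is a cyclic state of Schmidt rank $\chi$. Put
$$
I_j:=\{u\in R_j:\ F(uR_{N-j})=0\}\quad(j\leq N),\qquad I_j:=R_j\quad(j>N).
$$
The sum $I=\bigoplus I_j$ is clearly a right ideal. By (\ref{cyc}) it is also a left ideal. The quotient $G=R/I$ is a graded algebra generated by $G_1$. We have $G_0=\C$ and $\dim G_j\leq\chi$, and $F(uv)$ is a perfect pairing of $G_j$ with $G_{N-j}$ for $0\leq j\leq N$. We set $G_{-1}=0$.

The spaces $G_j$, with the right multiplications as maps and with $G_N$ identified with $\C$ by $F$, form an open chain of width $\chi$. In particular,
\be\label{old}
D(F)\leq N\chi .
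\ee

\subsection{Descendants and the cutting condition}

For $z_1,\dots,z_\ell\in V$ let $\zeta=z_1\dots z_\ell$, with $\zeta=1$ if $\ell=0$. The subspaces $\zeta G_j$ and $G_k\zeta$ of $G$ are our two series of descendants. Their maximal dimensions,
\be
\lambda(j,\ell):=\max\dim\zeta G_j,\qquad \mu(k,\ell):=\max\dim G_k\zeta ,
\ee
are attained on dense Zariski open subsets of $V^\ell$. The word `generic' refers to finite intersections of such subsets. The count in the next lemma is a version of the one in Bergman's gap theorem, see \cite{KL}.

\begin{lem}\label{cut}
For $j,k,\ell\geq\chi$ one has
\be\label{cut1}
\lambda(j,\ell)=\lambda(j-1,\ell+1),\qquad \mu(k,\ell)=\mu(k-1,\ell+1).
\ee
\end{lem}

\pf For $j,\ell\geq0$ put $\delta(j,\ell):=\lambda(j,\ell)-\lambda(j-1,\ell+1)$. If $z\in V$, then $\zeta zG_{j-1}\subset\zeta G_j$. Therefore $\delta(j,\ell)\geq0$, and $\delta(j,\ell)=0$ if and only if
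\be\label{cut2}
\zeta zG_{j-1}=\zeta G_j\qquad\mbox{for generic }z_1,\dots,z_\ell,z .
\ee
Multiply (\ref{cut2}) by $G_1$ on the right, or by a generic element of $V$ on the left. We obtain
\be\label{cut3}
\delta(j,\ell)=0\quad\Longrightarrow\quad\delta(j+1,\ell)=\delta(j,\ell+1)=0 .
\ee
(For $j=0$, condition (\ref{cut2}) says that $\zeta=0$ in $G$, and (\ref{cut3}) is obvious.) So all the required equalities for $\lambda$ follow from the single condition $\delta(\chi,\chi)=0$.

Suppose that $\delta(\chi,\chi)>0$. By (\ref{cut3}), $\delta(j,\ell)>0$ for all $j,\ell\leq\chi$. A telescoping sum now gives
$$
\dim G_\chi=\lambda(\chi,0)=\sum_{i=0}^{\chi}\delta(\chi-i,i)\geq\chi+1,
$$
which is impossible. The same argument for the opposite algebra proves the equalities for $\mu$.\fin

The invariant pairing makes the two series reciprocal.

\begin{prop}\label{plateau}
Let $N\geq3\chi$. The number $\lambda(j,\ell)$ takes one and the same value $g$ for all $j,\ell\geq\chi$ with $j+\ell\leq N-\chi$.
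\end{prop}

\pf Let $j,\ell,k\geq0$ and $j+\ell+k=N$. Consider the form $F(v\zeta u)$, where $v\in G_k$ and $u\in G_j$. As the pairings are perfect, its rank equals both $\dim\zeta G_j$ and $\dim G_k\zeta$. Thus
$$
\lambda(j,\ell)=\mu(k,\ell).
$$
The second equality in (\ref{cut1}) becomes $\lambda(j,\ell)=\lambda(j,\ell+1)$ for $k,\ell\geq\chi$. Start now with $j,\ell,k\geq\chi$. The first equality in (\ref{cut1}) allows us to lower $j$ to $\chi$, and the equality just obtained allows us to lower $k$ to $\chi$. Each step raises $\ell$ by one. Hence $\lambda(j,\ell)=\lambda(\chi,N-2\chi)$.\fin

\subsection{Periodic chains}

\begin{prop}\label{periodic}
Let $p\geq\chi+1$ and $N\geq3\chi+p$. Then $F$ has an open chain of width at most $\chi^2$ which is $p$-periodic on $[2\chi,N-\chi]$.
\end{prop}

\pf Take $(z_1,\dots,z_p)\in V^p$, read the indices modulo $p$, and put $\zeta_i:=z_iz_{i+1}\dots z_{i+\chi-1}$. Since $p\geq\chi+1$, any $\chi+1$ consecutive $z$'s are independent variables. By Proposition \ref{plateau}, there is a dense open set $\Omega\subset V^p$ on which, for all $i$,
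\begin{align*}
\dim\zeta_iG_j&=g\qquad(\chi\leq j\leq N-2\chi),\\
\dim z_{i-1}\zeta_iG_j&=g\qquad(\chi\leq j<N-2\chi).
\end{align*}
We have $z_{i-1}\zeta_i=\zeta_{i-1}z_{i+\chi-1}$. So the left multiplication by $z_{i-1}$ maps $\zeta_iG_j$ into $\zeta_{i-1}G_{j+1}$. For $\chi\leq j<N-2\chi$ the source, the image and the target all have dimension $g$, and the map is bijective. Composing $p$ such maps, we obtain isomorphisms
\be\label{iso}
\zeta_1G_j\ \longrightarrow\ \zeta_1G_{j+p},\qquad \chi\leq j\leq N-2\chi-p .
\ee
They are all given by the left multiplication by $z_1\dots z_p$. Hence they commute with the right multiplications by letters.

A linear function on $G_\chi$ which vanishes on $\zeta_1$ for all points of $\Omega$ vanishes on all products of $\chi$ vectors, and so is zero. We can therefore choose points of $\Omega$ whose products $\zeta_1$ form a basis $\zeta^{(1)},\dots,\zeta^{(h)}$ of $G_\chi$. Here $h\leq\chi$. Define
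$$
U_j:=G_j\quad(0\leq j<\chi),\qquad
U_j:=\bigoplus_{i=1}^{h}\zeta^{(i)}G_{j-\chi}\quad(\chi\leq j<N),
$$
where the direct sum is external. Note that $U_\chi=G_\chi$ and $\dim U_j\leq\chi^2$.

For $j<N$ let $A_j(s)$ be the right multiplication by $s$, performed componentwise when $j>\chi$. Let $A_N(s)$ send $(m_1,\dots,m_h)$ to $\sum_iF(m_is)$. Summation of the components gives maps $U_j\to G_j$ which commute with the right multiplications, so (\ref{chain}) holds. Finally, identify $U_j$ with $U_{j+p}$ for $2\chi\leq j\leq N-\chi-p$ by the direct sum of the isomorphisms (\ref{iso}). Then (\ref{per}) holds.\fin

\section{Square root law}\label{sec4}

In Subsection \ref{sub41} we work with arbitrary matrices. The identities found there are applied to the $W$ state in Subsection \ref{sub42}. The results of Section \ref{sec3} enter in Subsection \ref{sub43}.

\subsection{Basic identities}\label{sub41}

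Fix a letter $a\in\Sigma$. We call a word {\em excited} if it contains a letter other than $a$. Let $\rho:R\to{\rm Mat}_D(\C)$ be a homomorphism. Passing to the direct sum of its composition factors does not change the traces. So we assume that the algebra ${\cal A}=\rho(R)$ is semisimple.

The matrix $M:=\rho(a)$ need not be invertible. Write its Cayley--Hamilton identity as
$$
M^{\nu}f(M)=0,\qquad f(0)\neq0,\qquad \deg f=n=D-\nu .
$$
Choose a polynomial $q(x)$, divisible by $x^\nu$, such that $xq(x)\equiv1$ modulo $f(x)$. The matrix $\overline M:=q(M)$ is the Drazin inverse \cite{Dr} of $M$. The product $e:=M\overline M$ is an idempotent of rank $n$, and
\be\label{drazin}
e\,\overline M=\overline M,\qquad eM^t=M^t\quad\forall\;t\geq\nu .
\ee

To a nonempty word $w$ we assign its descendant
$$
[w]:=\rho(w)\,\overline M^{\,|w|}\ \in\ {\cal A}e ,
$$
and we assign $e$ to the empty word. For every letter $s$,
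\be\label{rec}
[sw]=\rho(s)\,[w]\,\overline M,\qquad [wa]=[w].
\ee
Let $Q_j$ be the span of the descendants of the excited words of length $j$, and let $Q=\sum_jQ_j$. The next lemma adapts the dimension count which is used in \cite{SPWC} when a generator is not nilpotent.

\begin{lem}\label{stab}
One has $Q=Q_{Dn}$.
\end{lem}

\pf By (\ref{rec}) the spaces $Q_j$ increase. An excited word $sw$ either has $w$ excited, or has $w=a^{|w|}$ and $s\neq a$. Hence
$$
Q_0=0,\qquad Q_{j+1}=Q_1+\sum_{s\in\Sigma}\rho(s)\,Q_j\,\overline M .
$$
So one equality $Q_{j+1}=Q_j$ implies all the later ones. It remains to note that $\dim{\cal A}e\leq Dn$.\fin

We now obtain the parent identity.

\begin{lem}\label{parent}
There is an element $\epsilon\in Q$ such that
\be\label{par}
e\,\rho(u)\,\epsilon=e\,\rho(u)\,e\qquad\mbox{for every excited word }u .
\ee
\end{lem}

\pf Put ${\cal J}:=eQ\subset e{\cal A}e$. The map $\theta(X):=MX\overline M$ is an automorphism of the algebra $e{\cal A}e$, with the inverse $X\mapsto\overline MXM$. By (\ref{rec}),
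\be\label{inv}
\rho(w)\,Q\,\overline M^{\,|w|}\subset Q\qquad\mbox{for every word }w .
\ee
Therefore $\theta({\cal J})\subset{\cal J}$, and equality holds by dimension. Using (\ref{drazin}) and (\ref{inv}) we get
$$
{\cal J}=\theta^{\nu}({\cal J})=M^\nu Q\,\overline M^{\,\nu}\subset Q .
$$
If $w$ is an excited word of length $j$ and $Y\in{\cal J}$, then
$$
e[w]\,Y=e\,\rho(w)\,\theta^{-j}(Y)\,\overline M^{\,j}\ \in\ eQ ,
$$
because $\theta^{-j}(Y)\in{\cal J}\subset Q$. Thus ${\cal J}$ is closed under multiplication.

Let ${\cal N}$ be the largest nilpotent ideal of ${\cal J}$. It is stable under $\theta$. The algebra $e{\cal A}e$ is spanned by the elements $e\rho(w)e=e[w]M^{|w|}$, so
$$
e{\cal A}e=\sum_{j\geq0}\,({\cal J}+\C e)\,M^j .
$$
Since $M^jX=\theta^j(X)M^j$ for $X\in e{\cal A}e$, the space $\sum_{j\geq0}{\cal N}M^j$ is a nilpotent two-sided ideal of $e{\cal A}e$. This algebra is semisimple, whence ${\cal N}=0$.

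By Wedderburn's theorem ${\cal J}$ has a unit $\epsilon$, which is zero if ${\cal J}=0$. It is fixed by $\theta$, so it commutes with $M$ and with $\overline M$. For an excited word $u$ we have $e[u]\in{\cal J}$, and so $e[u]\,\epsilon=e[u]$. Multiplication by $M^{|u|}$ on the right gives (\ref{par}).\fin

Multiplying by a high power of $M$, we remove the Drazin inverse.

\begin{prop}\label{traceid}
Let $\rho:R\to{\rm Mat}_D(\C)$ be any homomorphism and let $t\geq D^2$. There are numbers $c_w$, indexed by the excited words of length $t$, such that
\be\label{CH}
\tr\rho(u\,a^t)=\sum_{w}c_w\,\tr\rho(u\,w)\qquad\mbox{for every excited word }u .
\ee
\end{prop}

\pf As above, we may assume that ${\cal A}$ is semisimple. Note that $Dn+\nu=(D-1)n+D\leq D^2\leq t$. By Lemma \ref{stab}, $\epsilon=\sum_v\gamma_v[v]$, where $v$ runs over the excited words of length $Dn$. Since $t-Dn\geq\nu$, relations (\ref{drazin}) give
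$$
\epsilon M^t=\sum_v\gamma_v\,\rho(v)\,e\,M^{t-Dn}=\sum_v\gamma_v\,\rho(v\,a^{t-Dn}).
$$
All the words on the right are excited and have length $t$. On the other hand, by (\ref{drazin}) and (\ref{par}),
$$
\tr\bigl(\rho(u)\,\epsilon M^t\bigr)=\tr\bigl(e\rho(u)\,\epsilon M^t\bigr)
=\tr\bigl(e\rho(u)e\,M^t\bigr)=\tr\rho(u\,a^t).
$$
Comparing the two formulas we obtain (\ref{CH}).\fin

\subsection{Square root law: the $W$ state}\label{sub42}

\begin{theor}\label{thW}
For every $N\geq2$ and every admissible pair $(p,r)$,
\be\label{Wbound}
\sqrt N\ \leq\ D(W_N)\ \leq\ \max(p,r).
\ee
Consequently, $\sqrt N\leq D(W_N)\leq\sqrt N+N^{1/4+\varepsilon}$ for each $\varepsilon>0$ and all sufficiently large $N$.
\end{theor}

\pf Suppose that $W_N$ is represented by $D\times D$ matrices and that $N-1\geq D^2$. Apply (\ref{CH}) with $u=b$ and $t=N-1$. The left hand side equals $1$. Every word $bw$ on the right contains at least two letters $b$, so the right hand side equals $0$. This contradiction shows that $N\leq D^2$.

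For the upper bound put $m=\max(p,r)$. Number the rows and columns by $0,\dots,m-1$ and, in terms of the matrix units, set
\be\label{Wmat}
\rho(a)=\sum_{i=0}^{m-2}E_{i,i+1}+E_{m-1,m-p},\qquad \rho(b)=E_{r-1,0}.
\ee
In the corresponding graph the $a$-edges form a path which runs into a single cycle of length $p$. The vertex $r-1$ lies on this cycle. Mark the only $b$-edge. There is exactly one round of each length $r+ip$, $i\geq0$, and there are no other rounds.

By Lemma \ref{walk}, a word of length $N$ has trace zero unless it contains exactly one $b$. If it does, its trace is the number of rounds of length $N$, which is $1$. The last assertion follows from Lemma \ref{arith}.\fin

\subsection{Square root law: bounded Schmidt rank}\label{sub43}

A periodic part of a chain can be wound onto one cycle. For an admissible period, the length of the ring then determines the number of turns.

\begin{lem}\label{close}
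Let $(p,r)$ be admissible for $N$. Assume that a cyclic state $F$ has an open chain of width at most $m$ which is $p$-periodic on $[\alpha,\omega]$, and put $c:=\alpha+N-\omega$. Then
$$
D(F)\leq m\cdot\max(p+c-1,\ r).
$$
\end{lem}

\pf Let $\tau:=\min(\omega,\ N-r+\alpha+p-1)$. Then $\alpha+p-1\leq\tau\leq\omega$. Let $\bar\tau$ be the integer in $[\alpha,\alpha+p-1]$ congruent to $\tau$ modulo $p$. Consider the graph with the vertices
$$
0,1,\dots,\alpha+p-1\qquad\mbox{and}\qquad\tau+1,\dots,N-1 ,
$$
in which the vertex $j$ carries the space $U_j$ and $N$ is another name for the vertex $0$. Its edges are:
\begin{itemize}
\item $j-1\to j$, carrying $A_j$, for $1\leq j\leq\alpha+p-1$ and for $\tau+2\leq j\leq N$;
\item $\alpha+p-1\to\alpha$, carrying $A_{\alpha+p}$;
\item $\bar\tau\to\tau+1$, carrying $A_{\tau+1}$.
\end{itemize}
The last two assignments make sense by (\ref{per}). The number of vertices is $\alpha+p+N-1-\tau=\max(p+c-1,r)$.

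Mark the edge $0\to1$. A closed walk which avoids it stays on the cycle $\alpha,\dots,\alpha+p-1$, so its length is divisible by $p$. There is exactly one round of each length $r_0+ip$, $i\geq0$, where $r_0=\bar\tau+N-\tau$, and there are no other rounds. Clearly $r_0\equiv N\equiv r$ modulo $p$.

We claim that $r_0\geq r$. If $\tau=N-r+\alpha+p-1$, then $\bar\tau=\alpha+p-1$ and $r_0=r$. Otherwise $\tau=\omega$ and $r<c+p-1$. In this case $r_0\geq c>r-p$, and the congruence gives the claim.

By Lemma \ref{walk}, the closed walks of length $N$ are the $N$ rotations of the round of length $N$. By (\ref{per}), the edges of this round carry $A_1,\dots,A_N$, in this order. Hence the trace of a word $w$ of length $N$ is the sum of the values of $F$ on the rotations of $w$, that is, $NF(w)$.\fin

\begin{theor}\label{thgen}
For each $\varepsilon>0$ there is $N_0$ with the following property. Every cyclic state $F$ on $N\geq N_0$ sites, over any finite alphabet, satisfies
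\be\label{genbound}
D(F)\ \leq\ \chi^2\bigl(\sqrt N+N^{1/4+\varepsilon}+3\chi\bigr),
\ee
where $\chi$ is its Schmidt rank. In particular, for fixed $\chi\geq2$ and $|\Sigma|\geq2$, the largest bond dimension of a cyclic state of Schmidt rank at most $\chi$ lies between $\sqrt N$ and $(\chi^2+o(1))\sqrt N$.
\end{theor}

\pf If $\chi\geq\sqrt N$, then (\ref{genbound}) follows from (\ref{old}). Let $\chi<\sqrt N$. We may assume that $\varepsilon<1/4$. Take the pair $(p,r)$ from Lemma \ref{arith}. Then $p\geq\chi+1$, and $3\chi+p\leq5\sqrt N\leq N$ for large $N$. Proposition \ref{periodic} supplies a chain of width at most $\chi^2$ which is $p$-periodic on $[2\chi,N-\chi]$. Lemma \ref{close} with $c=3\chi$ gives (\ref{genbound}). The lower estimate is provided by the $W$ state.\fin

The factor $\sqrt N$ disappears if boundary vectors are allowed. Representations of this kind are studied in \cite{FAPC}. The next statement shows that they cover all cyclic states of bounded Schmidt rank.

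\begin{prop}
For every cyclic state $F$ of Schmidt rank $\chi$ there are a representation $\rho$ of $R$ of dimension at most $5\chi^3$, a row $\xi$ and a column $\eta$ such that $F(w)=\xi\rho(w)\eta$ for all $w\in R_N$.
\end{prop}

\pf If $N\leq4\chi$, use the path formed by the spaces $G_0,\dots,G_N$. Otherwise apply Proposition \ref{periodic} with $p=\chi+1$. Build the graph from the proof of Lemma \ref{close} with $\tau=\omega$, but keep the vertices $0$ and $N$ distinct. It has $4\chi+1$ vertices. There is exactly one walk of length $N$ from $0$ to $N$, and it carries $A_1,\dots,A_N$. In both cases take for $\xi$ and $\eta$ the unit vectors at the two ends.\fin

\subsection{Simple examples and a degenerate limit}

{\em Seven sites.} The pair $(2,3)$ is admissible for $N=7$. The matrices (\ref{Wmat}) are
$$
\rho(a)=\begin{pmatrix}0&1&0\\0&0&1\\0&1&0\end{pmatrix},\qquad
\rho(b)=\begin{pmatrix}0&0&0\\0&0&0\\1&0&0\end{pmatrix}.
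$$
The graph has two simple cycles, of lengths $2$ and $3$, and $7=3+2+2$ is the only decomposition of $7$ into such summands. Thus $D(W_7)=3$, whereas $\lfloor7/2\rfloor+1=4$.

\medskip
{\em Exact values.} Let $m\geq3$. The pair $(m-1,m)$ is admissible for $N=m^2-2m+2$ and for $N=m^2-m+1$. Both numbers exceed $(m-1)^2$. So the bounds (\ref{Wbound}) meet, and $D(W_N)=m$ for these $N$.

\medskip
{\em Dicke states.} Let $1\leq k<N$. The state $W_{N,k}$ equals $1$ on the words in $a,b$ with exactly $k$ letters $b$ and vanishes on the other words. Identity (\ref{CH}) with $u=b^k$ and $t=N-k$ shows that $D(W_{N,k})^2>N-k$. Counting the letters $b$ gives an open chain of width $k+1$, whose maps $A_2,\dots,A_{N-1}$ coincide. Lemmas \ref{close} and \ref{arith} now yield, for fixed $k$,
$$
\sqrt{N-k+1}\ \leq\ D(W_{N,k})\ \leq\ (k+1+o(1))\sqrt N .
$$

\medskip
{\em Degenerate limit.} Let $F_x(w)=x^j$, where $j$ is the number of letters $b$ in $w$. This state has bond dimension $1$. The states $(F_x-F_0)/x$ have bond dimension at most $2$ and tend to $W_N$ as $x\to0$. By Theorem \ref{thW}, the set of states of bond dimension at most $D$ is therefore not closed whenever $2\leq D<\sqrt N$. For earlier results on non-closedness see \cite{CMS}.

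\begin{rem}{\rm
The construction (\ref{Wmat}) has a simple spectral form. For commuting variables $x,y$, the matrix $x\rho(a)+y\rho(b)$ has the characteristic polynomial
$$
\lambda^m-x^p\lambda^{m-p}-x^{r-1}y\,\lambda^{m-r},
$$
because the two simple cycles of the graph meet. By Theorem \ref{thW}, the $N$-th power sum of its $m$ roots is the monomial $Nx^{N-1}y$.}
\end{rem}

\appendix
\section{Existence of admissible pairs}

Here we prove Lemma \ref{arith}. Let $\kappa$ be the number of distinct prime divisors of $N$, and put $J=4^\kappa+1$. Since $2^\kappa$ does not exceed the number of divisors of $N$, we have $J=N^{o(1)}$. By inclusion and exclusion, any $J$ consecutive integers contain at least
$$
J\,\frac{\varphi(N)}{N}-2^\kappa\ \geq\ J\,2^{-\kappa}-2^\kappa\ >\ 0
$$
integers coprime to $N$. Here $\varphi$ is Euler's function.

Write $N=s^2-d$, where $s=\lceil\sqrt N\,\rceil$ and $0\leq d<2s$. Put $t_0=\lfloor\sqrt d\rfloor=O(N^{1/4})$. Choose $t$ with $t_0\leq t<t_0+J$ such that $s+t$ is coprime to $N$, and set
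$$
p=s+t,\qquad i=s-t-1,\qquad r=N-ip=s+t^2+t-d .
$$
For large $N$ we have $p\geq2$ and $i\geq0$, so $r\leq N$. Moreover,
$$
r-i=(t+1)^2-d>0 .
$$
Hence $r$ is positive and $N=ip+r<(p+1)r$. Thus $(p,r)$ is admissible. Finally,
$$
\sqrt N\leq p\leq s+t_0+J,\qquad r\leq s+(t_0+J)^2-t_0^2=s+2t_0J+J^2 ,
$$
and both upper bounds are at most $\sqrt N+N^{1/4+\varepsilon}$ for large $N$.\hfill$\blacksquare$

\begin{thebibliography}{PVWC}
\addcontentsline{toc}{section}{References}

\bibitem[CGP]{CGP} Cirac J.I., Garre-Rubio J. and P\'erez-Garc\'ia D., `Mathematical open problems in projected entangled pair states'. Rev. Mat. Complut. {\bf 32} (2019) 579--599.

\bibitem[CMS]{CMS} Czapli\'nski A., Micha{\l}ek M. and Seynnaeve T., `Uniform matrix product states from an algebraic geometer's point of view'. Adv. in Appl. Math. {\bf 142} (2023) 102417.

\bibitem[Dr]{Dr} Drazin M.P., `Pseudo-inverses in associative rings and semigroups'. Amer. Math. Monthly {\bf 65} (1958) 506--514.

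\bibitem[FAPC]{FAPC} Florido-Llin\`as M., Alhambra \'A.M., P\'erez-Garc\'ia D. and Cirac J.I., `Uniform matrix product states with a boundary'. Preprint.

\bibitem[KL]{KL} Krause G.R. and Lenagan T.H., `Growth of algebras and Gelfand--Kirillov dimension'. Graduate Studies in Mathematics {\bf 22}, AMS, 2000.

\bibitem[KSB]{KSB} Klimov P., Sengupta R. and Biamonte J., `On translation-invariant matrix product states and advances in MPS representations of the $W$-state'. Preprint, 2023.

\bibitem[MS]{MS} Micha{\l}ek M. and Shitov Y., `Quantum version of Wielandt's inequality revisited'. IEEE Trans. Inform. Theory {\bf 65} (2019) 5239--5242.

\bibitem[OP]{OP} Ogievetsky O. and Pyatov P., `Cayley--Hamilton theorem for symplectic quantum matrix algebras'. J. Geom. Phys. {\bf 165} (2021) 104211.

\bibitem[PVWC]{PVWC} P\'erez-Garc\'ia D., Verstraete F., Wolf M.M. and Cirac J.I., `Matrix product state representations'. Quantum Inf. Comput. {\bf 7} (2007) 401--430.

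\bibitem[Sh]{Sh} Shitov Y., `Growth in matrix algebras and a conjecture of P\'erez-Garc\'ia, Verstraete, Wolf and Cirac'. Preprint.

\bibitem[SPWC]{SPWC} Sanz M., P\'erez-Garc\'ia D., Wolf M.M. and Cirac J.I., `A quantum version of Wielandt's inequality'. IEEE Trans. Inform. Theory {\bf 56} (2010) 4668--4673.

\bibitem[Wi]{Wi} Wielandt H., `Unzerlegbare, nicht negative Matrizen'. Math. Z. {\bf 52} (1950) 642--648.

\end{thebibliography}

\end{document}
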